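\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern,enumitem,geometry,hyperref}

\def\M{\mathcal{M}}
\def\V{\mathcal{V}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\RP{\mathbb{RP}^2}
\def\Vol{{\rm Vol}}
\def\sys{{\rm sys}}
\def\eps{\varepsilon}
\def\be{\mathbf{e}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\setlist[enumerate,1]{leftmargin=18pt}

\title[Volumes of flat surfaces without orientation]{Volumes of moduli spaces of flat surfaces\\ without orientation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Veech's measure on the moduli space of flat cone metrics with prescribed angles on an arbitrary closed surface. For oriented surfaces and rational non-integral angles, Sauvaget showed that the total volume is a piece-wise polynomial divided by a product of sines. We extend this formula to all closed surfaces and all real non-integral angles. On a surface with $c$ crosscaps, the volume of the $\eps$-thick part is asymptotically a polynomial of degree at most $c$ in $\log\eps$, whose coefficient of degree $c$ is again an explicit piece-wise polynomial divided by a product of sines. We find the exact degree and the leading coefficient in every case.

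We also determine, with no restriction on the angles, which non-orientable moduli spaces have finite volume. They are the spaces of centrally symmetric convex polyhedra with at least six vertices, and we give a closed polylogarithmic formula for their volumes.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\setcounter{section}{-1}
\tableofcontents

\section{Introduction}

Let $\Sigma$ be a closed connected surface, orientable or not, with a set of markings $X=\{x_1,\ldots,x_n\}$. A {\em flat surface of type $a\in\RR_{>0}^n$} is a flat metric on $\Sigma\setminus X$ which has a cone point of angle $2\pi a_i$ at $x_i$. The Gauss--Bonnet formula reads
$$a_1+\ldots+a_n\,=\,N,\qquad\text{where } N\coloneqq n-\chi(\Sigma).$$
We denote by $\Delta^+_{\Sigma,n}$ the set of these vectors, and by $\M_\Sigma(a)$ the moduli space of flat surfaces of type $a$ up to scale. By Troyanov's theorem~\cite{Tro}, applied to the orientation cover if necessary, it is also the moduli space of conformal structures on $(\Sigma,X)$.

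We say that $a$ is {\em non-integral} if none of its coordinates is an integer. This forces $n\geq 2$. The {\em number of crosscaps} of $\Sigma$ is $c=0$ if $\Sigma$ is orientable, and $c=2-\chi(\Sigma)$ otherwise.

\subsection{Veech's measure}

For oriented surfaces, Veech~\cite{Vee} defined a measure $\nu_a$ on $\M_\Sigma(a)$ by combining the Haar measure on the linear holonomy with a Lebesgue measure on the periods. We will see in Section~\ref{sec:measure} that $\nu_a$ can be written in terms of the edge lengths of a triangulation, with no reference to an orientation. It is thus defined for every $\Sigma$, and we denote its total mass by $\Vol_\Sigma(a)$. Our starting point is the main theorem of~\cite{Sau}.

\begin{theorem}[Sauvaget]\label{th:sau}
Let $\Sigma$ be orientable of genus $g$, and let $n\geq 2$. There is a continuous rational piece-wise polynomial $\V$ on $\Delta^+_{\Sigma,n}$, given by an explicit recursion, such that
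\begin{equation}\label{eq:sau}
\Vol_\Sigma(a)=\frac{\V(a)}{q(a)},\qquad q(a)=\frac{(-1)^{g-1+n}N!}{4\,(2\pi)^N}\prod_{i=1}^n2\sin(\pi a_i),
\end{equation}
for all rational non-integral vectors $a$.
\end{theorem}

\begin{problem}\label{problem}
For which closed surfaces and which angles is $\Vol_\Sigma(a)$ finite? What becomes of formula~\eqref{eq:sau} without an orientation?
\end{problem}

To state the answer, let $A$ be the area of a flat surface, and let $\sys$ be the length of its shortest saddle connection. We consider the volume of the thick part,
$$\Vol^\eps_\Sigma(a)\coloneqq\nu_a\big\{\sys\geq\eps\sqrt A\big\},$$
which increases to $\Vol_\Sigma(a)$ as $\eps$ goes to $0$. If $\Sigma$ is orientable, we set $\V_\Sigma=\V$ and $q_\Sigma=q$. Otherwise we set
\begin{align}
q_\Sigma(a)&=\frac{(-1)^{N-1}N!}{2^c\,\pi^{n-2}}\prod_{i=1}^n\sin(\pi a_i),\label{eq:qsigma}\\
\V_\Sigma(a)&=\sum_{\substack{k\in\ZZ^n,\ 0\leq k_i<a_i\\ k_1+\ldots+k_n=c}}\V(a-k)\prod_{i=1}^n\binom{a_i-1}{k_i}&&\text{if } n\geq3,\label{eq:vsigma}\\
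\V_\Sigma(a)&=\frac1c\binom{a_1-1}{\lfloor a_1\rfloor}\binom{a_2-1}{\lfloor a_2\rfloor}&&\text{if } n=2.\label{eq:vsigma2}
\end{align}
In~\eqref{eq:vsigma}, $\V$ is Sauvaget's function in genus $0$. In all cases $\V_\Sigma$ is a rational piece-wise polynomial.

\begin{theorem}\label{th:main}
Let $\Sigma$ be any closed connected surface, and let $a\in\Delta^+_{\Sigma,n}$ be any non-integral vector. There exist a polynomial $P\in\RR[L]$ of degree at most $c$, and a constant $\delta>0$, such that
$$\Vol^\eps_\Sigma(a)=P\big(\log(1/\eps)\big)+O(\eps^\delta).$$
The coefficient of $L^c$ in $P$ is equal to $\V_\Sigma(a)/q_\Sigma(a)$.
\end{theorem}

Theorem~\ref{th:sau} is the case where $c=0$ and $a$ is rational. We use it as an input.

\subsection{Centrally symmetric convex polyhedra}

The sum~\eqref{eq:vsigma} may be empty. This happens in particular if $\Sigma=\RP$ and all angles are smaller than $2\pi$. By Alexandrov's theorem, the orientation cover is then the boundary of a centrally symmetric convex polyhedron (possibly a doubled polygon). The next theorem settles the first part of Problem~\ref{problem}. It allows integral angles.

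\begin{theorem}\label{th:finite}
Let $\Sigma$ be non-orientable, and let $a\in\Delta^+_{\Sigma,n}$. Then $\Vol_\Sigma(a)$ is finite if and only if $\Sigma=\RP$, all the $a_i$ are at most $1$, and at least three of them are smaller than $1$. In this case, with $\kappa_i=1-a_i$, we have
\begin{equation}\label{eq:rp2}
\Vol_{\RP}(a)=\frac{2}{n-1}\sum_{m\geq1}\frac{(-1)^{m+1}}{m^{n-1}}\prod_{i=1}^n\frac{\sin(\pi m\kappa_i)}{\sin(\pi\kappa_i)},
\end{equation}
where a factor with $\kappa_i=0$ stands for $m$.
\end{theorem}

Expanding the product of sines turns~\eqref{eq:rp2} into a finite combination of polylogarithms. For instance, the angles of the cube give
$$\Vol_{\RP}\left(\tfrac34,\tfrac34,\tfrac34,\tfrac34\right)=\tfrac{7}{24}\,\zeta(3).$$

These volumes also govern all the cases where the coefficient in Theorem~\ref{th:main} vanishes. If $\Sigma$ is non-orientable, then $\sum\lfloor a_i\rfloor\geq c-1$. We call a non-integral vector {\em exceptional} if equality holds and $n\geq3$.

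\begin{theorem}\label{th:exc}
Let $\Sigma$ be non-orientable, and let $a$ be non-integral. If $a$ is not exceptional, then $P$ has degree $c$. If $a$ is exceptional, then $P$ has degree $c-1$, and its leading coefficient is
$$\frac{2^{c-1}(n-1)!}{N!}\ \Vol_{\RP}\big(a-\lfloor a\rfloor\big)\prod_{i=1}^n\binom{a_i-1}{\lfloor a_i\rfloor}.$$
\end{theorem}

The three theorems are proved in the following steps.
\begin{enumerate}
\item The long edges of a Delaunay triangulation fill thin annuli and thin M\"obius bands. An annulus contributes a bounded factor to the volume, and a M\"obius band contributes at most one logarithm (Proposition~\ref{pr:coord}).
\item We cut a projective plane along the shortest one-sided loop through a point, and glue it back into a sphere. This preserves the measure, and leads to~\eqref{eq:rp2} (Proposition~\ref{pr:lune}).
\item At leading order, the crosscaps shrink one at a time, each at a single cone point. This gives a recursion on $c$ (Proposition~\ref{pr:rec}).
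\end{enumerate}

\subsection{Earlier work and open questions}

Before~\cite{Sau}, the volumes of Thurston's spaces of convex polyhedra~\cite{Thu} had been computed by McMullen~\cite{McM} and Koziarz--Nguyen~\cite{KozNgu}. Later developments include the work of M\"oller--Prado on $k$-differentials~\cite{MolPra}, and that of Tan--Wang--Zhang on hyperbolic surfaces with arbitrary cone angles~\cite{TanWanZha}. All these results use the complex structure of the moduli space, which is not available here.

The closest non-orientable result that we know is due to Wang~\cite{Wan}. It identifies the space of centrally symmetric octahedra with the ideal hyperbolic tetrahedron of dihedral angles $\pi\kappa_i$. For $n=3$, formula~\eqref{eq:rp2} is indeed the volume of this tetrahedron divided by $2\prod\sin(\pi\kappa_i)$. For all $n$, the series in~\eqref{eq:rp2} is the one found by Witten~\cite{Wit} for flat ${\rm SU}(2)$-connections on the punctured projective plane.

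For non-orientable hyperbolic surfaces, Norbury~\cite{Nor} observed that short one-sided geodesics make the volume infinite. The truncated volumes were studied by Gendulphe~\cite{Gen} and Stanford~\cite{Sta}. Among our methods, the use of Delaunay triangulations to control the ends goes back to Masur--Smillie~\cite{MasSmi}, and the surgery of Section~\ref{sec:rec} is modelled on those of Eskin--Masur--Zorich~\cite{EskMasZor}. Cutting along shortest paths is a classical device in the enumeration of maps, see~\cite{BouGui}.

Two questions are left open. We do not compute the lower coefficients of $P$. Besides, when the volume is infinite and $a$ has an integral coordinate, we do not determine the rate of divergence.

\section{From edge lengths to volumes}\label{sec:measure}

In this section we define the measure, compare it with Veech's, and compute the effect of adding a regular point or a crosscap.

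\subsubsection*{Conventions}
Isometries preserve the labels of the markings, but may reverse orientation. Volumes are taken in the orbifold sense. A {\em triangulation} is geodesic, has vertex set $X$, and may have loops and self-glued triangles. It has $2N$ triangles and $3N$ edges.

A triangulation is {\em Delaunay} if the two angles opposite to each edge have sum at most $\pi$. We use the following standard facts (see~\cite{MasSmi,BobSpr}). The Delaunay triangulations are the subdivisions of the Delaunay decomposition, which is dual to the Voronoi diagram of $X$. They contain the shortest saddle connections. Any two triangulations of a flat surface are related by flips.

A {\em M\"obius triangle} is an isosceles triangle $PQR$ in which the side $PQ$ is glued to the side $QR$, in this order. It is a flat M\"obius band. Its boundary is the {\em base} $PR$, which is a loop with interior angle $\pi$.

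\subsection{Definition of the measure}

Let $\Omega_\Sigma$ be the space of flat surfaces of all types up to isometry, and let $\Omega_\Sigma(a)$ be the locus of type $a$. The lengths $\ell_e$ of the edges of a triangulation are local coordinates on $\Omega_\Sigma$. If $A_T$ is the area of the triangle $T$, we set
\begin{equation}\label{eq:mu}
\mu\coloneqq\frac{8}{\pi^N}\prod_ed(\ell_e^2)\prod_T\frac{1}{8A_T}.
\end{equation}

\begin{lemma}\label{lem:mu}
The measure $\mu$ does not depend on the triangulation. The type is a submersion from $\Omega_\Sigma$ to $\Delta^+_{\Sigma,n}$.
\end{lemma}

\begin{proof}
Fix two vertices of a planar triangle $T$, and let $\ell,\ell'$ be their distances to the third vertex $p$. Then
\begin{equation}\label{eq:vertex}
d^2p=\frac{d(\ell^2)\,d(\ell'^2)}{8A_T}.
\end{equation}
For a vector $z$ of length $\ell$ and argument $2\pi\varphi$ we have $d^2z=\pi\,d(\ell^2)\,d\varphi$. We build a triangulated polygon one triangle at a time. The Lebesgue measure on its vertices, modulo translations, is then
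\begin{equation}\label{eq:polygon}
\pi\,d\varphi\,\prod_ed(\ell_e^2)\prod_T\frac1{8A_T},
\end{equation}
where $e$ runs over the sides and the diagonals. The case of a quadrilateral shows that $\mu$ is invariant under flips.

Now multiply the length of each edge from $x_i$ to $x_j$ by $e^{(u_i+u_j)/2}$. The derivative of the cone angles at $u=0$ is minus the cotangent Laplacian~\cite{Luo}. Its quadratic form is the Dirichlet energy of the piece-wise linear function with values $u_i$, so it has rank $n-1$.
\end{proof}

Hence $\mu=\mu_a\,da_1\cdots da_{n-1}$, where $\mu_a$ is a smooth positive measure on $\Omega_\Sigma(a)$ for every $a$. It is homogeneous of degree $2N$ in the lengths. For $U\subset\M_\Sigma(a)$, we define $\nu_a(U)$ as the $\mu_a$-measure of the set of surfaces above $U$ with $A\leq1$.

\subsection{Polygonal coordinates}

Choose a spanning tree of the dual graph, and cut the surface along the $N+1$ edges that it does not cross. We develop the resulting polygon in the plane. Its sides come in pairs $(z_j,\rho_jz_j)$, where $\rho_j\in{\rm O}(2)$ has prescribed determinant, and they satisfy
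\begin{equation}\label{eq:closing}
\textstyle\sum_j\big(z_j-\det(\rho_j)\rho_jz_j\big)=0.
\end{equation}
The tuple $\rho$ varies in a torus of dimension $N+1$, and defines a flat Euclidean plane bundle $E_\rho$ on $\Sigma\setminus X$. Rotating $\rho_j$ changes the angles at the two ends of the $j$-th edge by opposite amounts. So $a$ modulo $\ZZ^n$ is an affine function of $\rho$, onto the torus $\sum a_i=0$. We denote its fiber by $K(a)$, and the Haar probability measure of this fiber by $d\rho$.

Let $H_\rho$ be the space of solutions of~\eqref{eq:closing}. An element of $H_\rho$ assigns to each oriented edge $e$ a flat section $z_e$ of $E_\rho$ along $e$, in such a way that the sum around each triangle is zero. If $a$ is non-integral, then the two equations~\eqref{eq:closing} are independent (Lemma~\ref{lem:rank} below). Their Dirac mass, multiplied by $\prod d^2z_j$, is a Lebesgue measure $\lambda_\rho$ on $H_\rho$.

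In~\eqref{eq:polygon}, imposing that two paired sides have the same squared length replaces the Lebesgue measure of the second one by $\pi\,d\rho_j$. Therefore
\begin{equation}\label{eq:periods}
\mu_a\,d\varphi=8\,\lambda_\rho\,d\rho,
\end{equation}
where $\varphi\in\RR/\ZZ$ records the rotation of the polygon.

If $\Sigma$ is orientable of genus $g$, then $\lambda_\rho\,d\rho$ is Veech's measure up to a constant. To fix this constant, recall that the area is a hermitian form on $H_\rho$ whose determinant only depends on $a$~\cite[Lemma~14.32]{Vee}. In~\cite{Sau} the Lebesgue measure is normalized so that this determinant is $\pi^Nq(a)/N!=\pm4^{-g}\prod\sin(\pi a_i)$.

For $\lambda_\rho$ it is $\pm4^{1-g}\prod\sin(\pi a_i)$. Indeed, solving~\eqref{eq:closing} for the position of $x_n$ gives a factor $4\sin^2(\pi a_n)$. A handle with trivial holonomy gives a factor $-1/4$. Merging two points of types $b,b'$ splits off a square with coefficient $\pm\sin(\pi b)\sin(\pi b')/\sin(\pi(b+b'))$, and these factors telescope. An unoriented surface stands for two oriented ones, so the constant $8$ in~\eqref{eq:mu} gives the normalization of Theorem~\ref{th:sau}.

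\subsection{Linear relations between edges}

Here $a$ is non-integral and $\rho\in K(a)$. The {\em rank} of a set $G$ of edges is the real rank of the map $z\mapsto(z_e)_{e\in G}$ on $H_\rho$.

\begin{lemma}\label{lem:rank}
The relations given by the triangles are independent. The rank of $G$ is $2|G|$ minus the dimension of the space of flat sections of $E_\rho$ on $\Sigma\setminus(X\cup G)$. The same holds for any cell decomposition with vertex set $X$.
\end{lemma}

\begin{proof}
A combination of the relations is obtained by taking the determinant of the sum around each face with a flat section on that face. An edge drops out of this combination exactly when the sections on its two sides agree. Finally, there is no non-zero flat section on $\Sigma\setminus X$, because the holonomy around a marking is a non-trivial rotation.
\end{proof}

We call $\rho$ {\em generic} if its holonomy is non-trivial along every two-sided non-separating simple closed curve. Such a curve meets another closed curve exactly once. Twisting $\rho$ along the latter changes the holonomy of the former, and preserves $a$. So almost every $\rho$ is generic.

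\begin{lemma}\label{lem:rankone}
Let $\rho$ be generic. Then every edge has rank at least $1$. If $N\geq2$, an edge of rank $1$ is the base of a M\"obius triangle, and any two distinct edges together have rank at least $2$.
\end{lemma}

\begin{proof}
Let $e$ have rank at most $1$. Then a component $U$ of $\Sigma\setminus e$ carries a non-zero flat section. It contains no marking, and no two-sided non-separating curve.

If the ends of $e$ are distinct, then $n=2$ and $U$ is the complement of a disc. As $N>0$, it is a M\"obius band. So $N=1$ and $e$ has rank $1$. If $e$ is a loop, then it separates $U$ from the other markings. As $U$ cannot be a monogon, it is a M\"obius band, and it is made of one triangle. Again $e$ has rank $1$.

Now take two loops of this kind. The complement of their two M\"obius triangles is connected. If the loops are based at the same point, it contains a marking. Otherwise it contains a curve enclosing one band and its base point $x_i$, whose holonomy is a rotation by $\pm2\pi a_i$. In both cases it has no non-zero flat section, so the pair has rank $4-2=2$.
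\end{proof}

\subsection{Adding a regular point or a crosscap}\label{ssec:adding}

Here $a$ is arbitrary.

\begin{lemma}\label{lem:regular}
The measure $\mu_{(1,a)}$ is the product of $\mu_a$ and of the area measure for the new point. In particular $\Vol_\Sigma(1,a)=\frac{N}{N+1}\Vol_\Sigma(a)$.
\end{lemma}

\begin{proof}
The new point $p$, of type $a_0$, divides a triangle $T$ into three triangles. Let $A_1,A_2,A_3$ be their areas, and let $\ell$ be the length of the new edge between the first two. When only $\ell$ varies, the law of cosines gives $2\pi|\partial a_0/\partial(\ell^2)|=A_T/(4A_1A_2)$ at $a_0=1$. By~\eqref{eq:vertex}, the new factors in~\eqref{eq:mu} are thus
$$\frac1\pi\,d^2p\,\frac{d(\ell^2)}{64A_1A_2}=\frac{d^2p\,da_0}{8A_T}.$$
The second claim follows by homogeneity.
\end{proof}

Now let $\Sigma=\Sigma'\#\RP$, and let $\be_i$ be the $i$-th basis vector of $\RR^n$. Take a triangulated surface $S'\in\Omega_{\Sigma'}$, and slit it along an edge $e$ starting at $x_i$. In the slit we insert a thin triangle with two sides of lengths $\ell_e$ and $w$, meeting at $x_i$ with an angle $\psi\in\,]0,\pi[$. We adjust the length of the other lip of the slit to the third side. Then we glue a M\"obius triangle of base $w$ and height $h$ to the side $w$.

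This defines a surface $S\in\Omega_\Sigma$, and $(S',\psi,w,h)$ are local coordinates. By~\eqref{eq:vertex} the thin triangle contributes $w\,dw\,d\psi$ to~\eqref{eq:mu}. The M\"obius triangle contributes $d(h^2)/(4wh)$. Hence
\begin{equation}\label{eq:crosscap}
\begin{gathered}
\mu=\frac{1+O(w)}{2\pi}\,\mu'\,d\psi\,dw\,dh,\\
a(S)=a(S')+\be_i+O(w),\qquad A(S)=A(S')+\tfrac12wh+O(w),
\end{gathered}
\end{equation}
where $\mu'$ is the measure on $\Omega_{\Sigma'}$. The error terms do not depend on $h$, and are smooth up to $w=0$.

\begin{lemma}\label{lem:infinite}
If $\Sigma$ is non-orientable and $a_i>1$ for some $i$, then $\Vol_\Sigma(a)=\infty$.
\end{lemma}

\begin{proof}
Choose $S'_0$ of type $a-\be_i$ and area $1/4$, with a Delaunay triangulation. Let $e$ be a shortest edge at $x_i$, so that the two angles opposite to $e$ are acute. We take $S'$ close to $S_0'$, $\psi$ close to $\pi/2$, $w$ small, and $1\leq h\leq1/w$. Then $A(S)\leq1$.

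The Delaunay inequality is strict along the sides of the two new triangles. It can only fail along diagonals of the Delaunay cells of $S_0'$. So the triangulation of $S$ is within a bounded number of flips of a Delaunay triangulation, and each surface is obtained a bounded number of times. By~\eqref{eq:crosscap} and Lemma~\ref{lem:mu}, the surfaces of type $a$ so obtained have $\mu_a$-measure at least a constant times $\iint dw\,dh=\infty$.
\end{proof}

\section{Long edges of Delaunay triangulations}\label{sec:delaunay}

In this section we bound $\mu_a$ near the ends of the moduli space. The vector $a$ stays in a compact set of non-integral vectors. The letter $C$ denotes constants depending only on this set and on a large constant $R$, which is fixed in the course of the proofs.

\subsection{Strips}

Consider a Delaunay triangulation of a surface with $A\leq1$. One of the $3N+1$ intervals $\,](4N)^jR,(4N)^{j+1}R]$, for $0\leq j\leq3N$, contains no edge length. We call an edge {\em long} if it lies above this interval, and {\em short} otherwise. A {\em strip} is a cycle of triangles, each with two long sides and one short side, glued along their long sides. It is an annulus or a M\"obius band.

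\begin{lemma}\label{lem:strips}
If $R$ is large, then the triangles with a long side form a union of strips. Unfold one strip, starting from a long edge $z$ of length $h$. Then its long edges are parallel to $z$ up to an angle $O(h^{-2})$. Its short edges have length $O(h^{-1})$, and are orthogonal to $z$ up to an angle $O(h^{-2})$. The implied constants depend only on $N$.
\end{lemma}

\begin{proof}
Let $\alpha_e,\alpha_e'$ be the angles opposite to $e$, and set $\theta_e=\pi-\alpha_e-\alpha_e'\geq0$. We have
$$4A=\sum_e\ell_e^2(\cot\alpha_e+\cot\alpha_e'),\qquad \cot\alpha_e+\cot\alpha_e'\geq2\tan(\theta_e/2)\geq\theta_e.$$
Therefore $\theta_e\leq4/\ell_e^2$.

Consider a maximal set of $p$ triangles connected through long edges. Let $p'$ be the number of these edges, and let $\Theta$ be the sum of their $\theta_e$. A triangle cannot have exactly one long side, so $p'\geq p$. The angles opposite to long edges have sum $p'\pi-\Theta\leq p\pi$. For large $R$ we have $\Theta<\pi$, so $p'=p$ and the triangles form a strip. Moreover the angles opposite to the short sides have sum $\Theta$. The long edges of the strip have lengths within a factor $2$ of each other, so $\Theta=O(h^{-2})$.

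We now travel along the strip. In the $j$-th triangle, let $\alpha_j$ be the angle opposite to the short side, let $\beta_j$ be the angle opposite to the entrance edge, and let $e_j$ be the exit edge. Then $\beta_{j+1}=\beta_j+\alpha_j-\theta_{e_j}$. So all the numbers $\beta_j$ and $\beta_j+\alpha_j$ lie in an interval of length $\Theta$. By the law of sines,
$$\prod_j\frac{\sin(\beta_j+\alpha_j)}{\sin\beta_j}=1.$$
Thus the sine is not monotone on this interval, which must contain $\pi/2$. All the angles adjacent to short sides are therefore within $\Theta$ of $\pi/2$, and the lemma follows.
\end{proof}

\subsection{Adapted coordinates}

A {\em pattern} is a combinatorial triangulation together with the set of its long edges. There are finitely many patterns.

\begin{proposition}\label{pr:coord}
Fix a pattern with $r$ M\"obius strips. For the holonomies $\rho$ that occur in this pattern, there are linear coordinates $(v,s,t)\in\RR^{2N-2r}\times\RR^r\times\RR^r$ on $H_\rho$ with the following properties.
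\begin{enumerate}
\item The change of coordinates and its inverse are bounded independently of $\rho$.
\item The only edges that depend on $t$ are the long edges of the M\"obius strips.
\item For every surface of the pattern, $v$ lies in a fixed set $B$ such that $B\cap\{|v|\geq T\}$ has Lebesgue measure at most $C(1+T)^{-2}$ for all $T\geq 0$.
\item For every surface of the pattern, $|s_j|\leq C$ and $|s_jt_j|\leq C$. The short edges of the $j$-th M\"obius strip have length at most $2|s_j|$.
\end{enumerate}
\end{proposition}

\begin{proof}
Unfold each strip from a long edge $z$. Let $w$ and $w'$ be the sums of the short edges along its lower and upper sides, and let $g\in{\rm O}(2)$ be the holonomy along the strip. The condition for the strip to close up is
\begin{equation}\label{eq:strip}
w'=w+(g-1)z\quad\text{(annulus)},\qquad w-w'=z+gz\quad\text{(M\"obius band)}.
\end{equation}
For an annulus, $g$ is a rotation by an angle $O(R^{-2})$. Both sides contain an edge, since otherwise one cone angle would be $O(R^{-2})$.

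For a M\"obius band, $g$ is a reflection, and the sum along the whole boundary is $W=w+gw'$. Equation~\eqref{eq:strip} says that $W$ is parallel to the axis of $g$, and it determines the component of $z$ along this axis. We let $s_j$ be the component of $W$ along the axis, and $t_j$ the component of $z$ orthogonal to it.

Let $\partial_\rho$ be the linear map that sends a collection of vectors, one for each short edge, to the following data: the sums around the triangles with three short sides, the vectors $w,w'$ of the annuli, and the vectors $W$ of the M\"obius bands. We claim that $\partial_\rho$ is onto.

First assume that $g=1$ for every annulus. Cut $\Sigma$ along the core curves of all the strips, and cap the holes with discs. The bundle $E_\rho$ extends over the caps, and every component of the new surface contains a marking. The map $\partial_\rho$ takes the sums around the faces of a cell decomposition of this surface, so it is onto by Lemma~\ref{lem:rank}. By compactness, $\partial_\rho$ is still onto when all these rotations are close enough to $1$. This holds if $R$ is large.

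Let $u$ be the orthogonal projection of the collection of short edges to $\ker\partial_\rho$, written in an orthonormal basis. Let $v$ consist of $u$ and of the pairs $(w,z)$ of the annuli. By the claim and~\eqref{eq:strip}, the triple $(v,s,t)$ is a system of coordinates satisfying (2). Property (1) follows from compactness.

The vector $u$ is bounded. For an annulus with $|z|=h\geq R$, Lemma~\ref{lem:strips} confines $w$ to a rectangle with sides $O(h^{-1})$ and $O(h^{-3})$. Since $\int_{|z|\geq T}|z|^{-4}d^2z=\pi T^{-2}$, we obtain (3). For a M\"obius band, the same lemma gives $|s_j|=O(h^{-1})$, while $|t_j|\leq h$. It also shows that all the terms of the sum $W$ have nearly the same direction. This gives (4).
\end{proof}

We integrate over $t$ and use~\eqref{eq:periods}. On a given pattern, the measure $\mu_a$ is then dominated by
\begin{equation}\label{eq:dom}
C\,d\sigma(\rho,v)\prod_{j=1}^r\frac{ds_j}{|s_j|},\qquad\text{on the domain }\ \tfrac12\,\sys\leq|s_j|\leq C,
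\end{equation}
where $d\sigma=d\rho\,dv$ is a finite measure on $K(a)\times B$.

\subsection{First consequences}

From now on we write $L=\log(1/\eps)$, and
$$V_\Sigma(a,\eps)\coloneqq\mu_a\{A\leq1,\ \sys\geq\eps\}.$$

\begin{corollary}\label{cor:expansion}
If $a$ is non-integral, then $\Vol^\eps_\Sigma(a)=P(L)+O(\eps^\delta)$ for some $\delta>0$ and some polynomial $P$ of degree at most $c$. Moreover $V_\Sigma(a,\eps)\sim P(L)$ as $\eps$ goes to $0$.
\end{corollary}

\begin{proof}
There are at most $c$ disjoint M\"obius bands in $\Sigma$, so $V_\Sigma(a,\eps)=O(L^c)$ by~\eqref{eq:dom}. For $0<\tau<1$, homogeneity gives
\begin{equation}\label{eq:compare}
(1-\tau^N)\,\Vol_\Sigma^{\eps/\sqrt\tau}(a)\leq V_\Sigma(a,\eps)\leq\Vol^\eps_\Sigma(a).
\end{equation}
In particular $\Vol_\Sigma^\eps(a)=O(L^c)$.

Fix the combinatorial type of the Delaunay decomposition. In the coordinates $\ell_e$, the conditions defining $\Vol^\eps_\Sigma(a)$ are semi-algebraic in $(\ell,\eps)$, and so is the density of $\mu_a$. Hence $\Vol^\eps_\Sigma(a)$ is a linear combination of volumes of fibers of semi-algebraic families. By~\cite[Theorem~1]{ComLioRol}, such a volume, where it is finite, is a polynomial in globally subanalytic functions of the parameter and their logarithms. So for small $\eps$ it is a polynomial in $L$, whose coefficients are convergent Laurent series in a root of $\eps$. The bound $O(L^c)$ then gives the expansion. The last claim follows from~\eqref{eq:compare} by letting $\tau$ go to $0$.
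\end{proof}

\begin{corollary}\label{cor:orientable}
Theorem~\ref{th:main} holds if $\Sigma$ is orientable.
\end{corollary}

\begin{proof}
By Theorem~\ref{th:sau} and the continuity of $\V$, it is enough to show that $\Vol_\Sigma$ is continuous at a non-integral vector $a$. Here $r=0$. By Proposition~\ref{pr:coord}, the surfaces with a Delaunay edge longer than $T$ have measure $O(T^{-2})$, uniformly near $a$.

The other surfaces lie in a compact part of finitely many polygonal charts, in which $\lambda_\rho\,d\rho$ depends continuously on $a$. In this compact part, consider the closed set where some edge has length at most $\eps$. Its measure at $a$ tends to $0$ with $\eps$, by Lemma~\ref{lem:rankone}. So it is also small near $a$.

It remains to see that the surfaces whose Delaunay edges have lengths in $[\eps,T]$ form a compact subset of $\Omega_\Sigma$. Suppose that in a limit some triangle has an angle $\pi$, and take the longest edge opposite to such an angle. The other angle opposite to this edge is $0$. So the adjacent triangle also has an angle $\pi$, opposite to a longer edge. This is a contradiction. On compact sets $\mu_a$ depends smoothly on $a$, and the corollary follows.
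\end{proof}

\section{The projective plane}\label{sec:rp2}

In this section we prove Theorem~\ref{th:finite}. We write $\kappa_i=1-a_i$, and $\kappa_I=\sum_{i\in I}\kappa_i$.

\subsection{Convex spheres}

We first put the volumes of~\cite{McM,KozNgu} in a form that can be integrated.

\begin{lemma}\label{lem:sphere}
If $n\geq4$, and $a\in\,]0,1[^n$ satisfies $\sum\kappa_i=2$, then
$$\Vol_{S^2}(a)=\frac4{n-2}\sum_{m\geq1}\frac1{m^{n-2}}\prod_{i=1}^n\frac{\sin(\pi m\kappa_i)}{\sin(\pi\kappa_i)}.$$
\end{lemma}

\begin{proof}
Let $J=\{2,\ldots,n\}$, so that $a_1=\kappa_J-1$. For these angles, the graphs in the flat recursion of~\cite[Section~1.5]{Sau} have at most one outer vertex. The recursion reads: $\V=1$ if $n=3$, and
$$\V(a)=(-a_1)^{n-3}+\sum_{D\subsetneq J,\ \kappa_D>1}(-a_1)^{n-2-|D|}\,(\kappa_D-1)\,\V\big(\kappa_D-1,(a_i)_{i\in D}\big).$$
We claim that
\begin{equation}\label{eq:convex}
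\V(a)=\sum_{I\subset J,\ \kappa_I>1}(-1)^{|I|}(\kappa_I-1)^{n-3}.
\end{equation}
This is clear for $n=3$. By induction we insert~\eqref{eq:convex} in the recursion. The term $(-a_1)^{n-3}$ accounts for $I=J$. Now fix $I\subsetneq J$ with $y=\kappa_I-1>0$, and set $p=|J\setminus I|$. Then
$$\sum_{I\subset D\subset J}(-a_1)^{|J\setminus D|}(\kappa_D-1)\,y^{|D\setminus I|}=y(y-a_1)^p+(a_1-y)\,y\,(y-a_1)^{p-1}=0.$$
We multiply by $-y^{|I|-2}/a_1$ and isolate the term $D=J$. This shows that $I$ contributes $(-1)^{|I|}y^{n-3}$, which proves the claim.

Let $F$ be the second derivative of the convolution of the indicator functions of the intervals $[-\kappa_i/2,\kappa_i/2]$. It is continuous, supported in $[-1,1]$, and
$$(n-3)!\,F(0)=\sum_{I\subset\{1,\ldots,n\},\ \kappa_I>1}(-1)^{n-|I|}(\kappa_I-1)^{n-3}=2(-1)^n\V(a).$$
For the last equality, the sets $I\subset J$ contribute $(-1)^n\V(a)$ by~\eqref{eq:convex}. The other sets contribute the same amount: pass to complements, and use $\sum_{I\subset J}(-1)^{|I|}(1-\kappa_I)^{n-3}=0$. On the other hand, Poisson summation gives
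$$F(0)=-8\,\pi^{2-n}\sum_{m\geq1}m^{2-n}\prod_{i=1}^n\sin(\pi m\kappa_i).$$
The lemma now follows from Corollary~\ref{cor:orientable}.
\end{proof}

\subsection{From projective planes to spheres}

\begin{proposition}\label{pr:lune}
If $a\in\,]0,1[^n$ satisfies $\sum\kappa_i=1$, then
$$\Vol_{\RP}(1,a)=\frac12\int_0^1\Vol_{S^2}(b,1-b,a)\,db.$$
\end{proposition}

\begin{proof}
We call {\em lune} a flat disc with $n$ interior cone points, bounded by two geodesic sides of the same length $\ell$ that join two corners $P$ and $Q$. Let $2\pi b$ and $2\pi b'$ be the angles at the corners. There are two ways to glue the sides isometrically. The first fixes $P$ and $Q$, and gives a sphere with two new points of types $b$ and $b'$. The second exchanges $P$ and $Q$, and gives a projective plane with one new point $x_0$ of type $b+b'$.

A triangulation of the lune induces triangulations of both surfaces, with the same edge lengths and the same triangles. So the two measures~\eqref{eq:mu} coincide on the space of lunes. On the locus $b+b'=1$ this gives
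\begin{equation}\label{eq:lune}
\mu_{(1,a)}=\mu_{(b,1-b,a)}\,db.
\end{equation}

We call a lune {\em tight} if the distance from $P$ to $Q$ in the lune is $\ell$. We claim that the following conditions are equivalent:
\begin{enumerate}
\item the lune is tight;
\item the seam is a shortest path from $P$ to $Q$ in the sphere;
\item the seam is a shortest one-sided loop at $x_0$ in the projective plane.
\end{enumerate}
Clearly (2) and (3) both imply (1). Conversely, on a tight lune the function $f=\frac12(d(P,\cdot)-d(Q,\cdot))$ is $1$-Lipschitz. On each side it is the signed arc length from the midpoint. So it descends to the sphere, which gives (2). The orientation cover of the projective plane is made of two copies of the lune. The functions $f$ on the first copy and $-f$ on the second one glue to a $1$-Lipschitz function, with values $\pm\ell/2$ at the two lifts of $x_0$. This gives (3).

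Next, every surface comes from a tight lune. A shortest path avoids the cone points of angle smaller than $2\pi$, and two distinct shortest paths with the same ends have disjoint interiors. For a sphere, we cut along a shortest path from $P$ to $Q$. For a projective plane, let $\gamma$ be a shortest path between the two lifts of $x_0$, and let $\iota$ be the deck involution. Then $\iota\gamma\neq\gamma$, because $\iota$ has no fixed point. So $\gamma$ projects to a simple one-sided loop, and we cut along it.

Finally, the tight lune is unique for almost every surface. On the sphere, two shortest paths bound two discs, and each of them contains a marking. By Lemma~\ref{lem:rank} their vectors are independent, so their lengths agree only on a null set. On a fixed projective plane, the holonomy of a one-sided geodesic loop at $x_0$ is a glide reflection. If it has translation length $\tau$, then the squared length of the loop is $\tau^2+4\,d(x_0,\text{axis})^2$. Two such functions of $x_0$ agree on a set of positive area only if the glide reflections are equal or inverse. In that case the two loops coincide.

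We integrate~\eqref{eq:lune} over the tight lunes of area at most $1$. The factor $1/2$ appears because the corners are ordered on the sphere, but not on the projective plane.
\end{proof}

\subsection{Finite and infinite volumes}

\begin{lemma}\label{lem:base}
If $n=2$, then $V_{\RP}(a,\eps)=2L/\sin^2(\pi a_1)+O(1)$.
\end{lemma}

\begin{proof}
We have $a_1+a_2=1$, and we may assume that $a_1\leq1/2$. By~\eqref{eq:dom} we only need to consider surfaces with a M\"obius strip. By Lemma~\ref{lem:strips}, the axis of the glide reflection of the strip crosses all its long edges. So it is a closed geodesic, which we widen to a maximal flat M\"obius band.

If $a_1<1/2$, the boundary of this band is a loop at $x_2$. The surface is then a M\"obius triangle of base $w$ and height $h$, glued to a cone with apex $x_1$. This cone is made of an isosceles triangle of base $w$ and height $h'=\frac w2\cot(\pi a_1)$. Hence
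$$\mu=\frac8\pi\,d(w^2)\,\frac{dh}{2w}\,\frac{dh'}{2w},\qquad\text{and}\qquad\mu_a=\frac{2\,dw\,dh}{\sin^2(\pi a_1)}.$$
If $a_1=1/2$, the cone collapses to a segment, and the last formula holds by continuity. For large $h/w$, we have $A=\frac12wh+O(w^2)$, the length $\sys$ is comparable to $w$, and the only non-trivial automorphism is a reflection. We divide by $2$ and integrate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:finite}]
By Lemma~\ref{lem:infinite} we may assume that $a_i\leq1$ for all $i$. Then either $\Sigma=\RP$, or $\Sigma$ is the Klein bottle and $a=(1,\ldots,1)$. By Lemma~\ref{lem:regular}, adding a regular point affects neither the finiteness of the volume nor the validity of~\eqref{eq:rp2}.

For the Klein bottle with $n=1$, we glue two M\"obius triangles of base $w$ and heights $h,h'\geq w$. This is the unique Delaunay triangulation, and $\mu$ is a constant multiple of $dw\,dh\,dh'/w$. The domain $w(h+h')\leq2$ has infinite measure.

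For $\RP$ we may assume that $a\in\,]0,1[^n$, so that $n\geq2$. If $n=2$, the volume is infinite by Lemma~\ref{lem:base}. If $n\geq3$, then Lemmas~\ref{lem:regular} and~\ref{lem:sphere} and Proposition~\ref{pr:lune} give
$$\frac{n-1}{n}\Vol_{\RP}(a)=\frac2n\int_0^1\sum_{m\geq1}\frac{(-1)^{m+1}}{m^n}\,\frac{\sin^2(\pi mb)}{\sin^2(\pi b)}\prod_{i=1}^n\frac{\sin(\pi m\kappa_i)}{\sin(\pi\kappa_i)}\,db.$$
The integral of $\sin^2(\pi mb)/\sin^2(\pi b)$ is $m$, and $\sum m^{1-n}$ converges. So we may integrate term by term, and we obtain~\eqref{eq:rp2}.
\end{proof}

\section{Crosscap recursion}\label{sec:rec}

In this section $\Sigma$ is non-orientable, and $a$ is a fixed non-integral vector. We set $d=c-1$ if $a$ is exceptional, and $d=c$ otherwise. We will compute the limit of $L^{-d}V_\Sigma(a,\eps)$. We first describe the surfaces that contribute to it, and then count them by a local surgery.

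\subsection{Typical degenerations}

The bound~\eqref{eq:dom} is too large by one logarithm for exceptional vectors. The reason is that the $c$ crosscaps cannot all shrink.

\begin{lemma}\label{lem:exc}
Let $a$ be exceptional, and fix a pattern with $c$ M\"obius strips. There is $\delta>0$ such that the surfaces of this pattern with $\sys\geq\eps$ and $\max|s_j|\leq\eta$ have measure $O(\eta^\delta L^{c-1})$.
\end{lemma}

\begin{proof}
We replace each M\"obius strip by a disc, which we call a {\em cap}. We obtain a cell decomposition of a sphere, and the relations given by the caps are $s=0$. We call an edge of this sphere {\em trivial} if it is a loop bounding a disc without markings. As $n\geq3$, Lemma~\ref{lem:rank} shows that, for every $\rho$, the trivial edges are exactly those that vanish on the subspace $s=0$. So they have length $O(\eta)$.

We claim that some non-trivial edge has length at most $M\eta$, for a constant $M$. Suppose that this fails for a large $M$. Then the sides of the caps are trivial, by Proposition~\ref{pr:coord}(4). Consider the maximal discs without markings bounded by trivial edges. A face outside these discs has a non-trivial side, since otherwise the sphere would have a single marking. Hence every cap lies in one of the discs. Moreover a triangle outside the discs has at most one trivial side, because two trivial sides force the third one to be trivial.

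Take a maximal disc based at $x_i$, containing $k$ caps. In $\Sigma$ it is made of $2k-1$ triangles, whose corners all lie at $x_i$. The triangle on the other side of its boundary has two corners at $x_i$, with total angle $\pi-O(1/M)$. So if $k_i$ is the number of caps in the discs based at $x_i$, then $a_i\geq k_i-O(1/M)$. For large $M$ this gives $\lfloor a_i\rfloor\geq k_i$. Then $\sum\lfloor a_i\rfloor\geq c$, a contradiction. The claim is proved.

On the subspace $s=0$, a non-trivial edge is a non-zero linear function of $v$. Its norm is bounded below, by compactness in $\rho$. So $v$ lies in one of finitely many slabs of width $O(\eta)$. By Proposition~\ref{pr:coord}(3) these slabs have $\sigma$-measure $O(\eta T^{2N}+T^{-2})$ for every $T\geq1$, which is $O(\eta^\delta)$ for a suitable $T$. By~\eqref{eq:dom}, the surfaces with $\eta/2\leq\max|s_j|\leq\eta$ thus have measure $O(\eta^\delta L^{c-1})$. We conclude by summing over dyadic ranges.
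\end{proof}

We say that a surface is {\em $M$-pinched} if it has a Delaunay triangulation containing a M\"obius triangle whose base has length $w\leq1/M$, and in which all the other edges have length at least $Mw$.

\begin{lemma}\label{lem:typical}
Assume that $N\geq2$ and $d\geq1$, and fix $M>1$. The surfaces with $A\leq1$ and $\sys\geq\eps$ that are not $M$-pinched have measure $o(L^d)$.
\end{lemma}

\begin{proof}
Patterns with fewer than $d$ M\"obius strips are negligible by~\eqref{eq:dom}. Patterns with $d+1$ M\"obius strips only occur if $a$ is exceptional. For them, Lemma~\ref{lem:exc} allows us to assume that $|s_{d+1}|\geq\eta$, where $\eta$ is fixed but arbitrarily small, and we treat $s_{d+1}$ as a coordinate of $v$. So in all cases we may use~\eqref{eq:dom} with $r=d$.

Apart from the long edges of the M\"obius strips, each edge has the form
$$z_e=z_e^0(v)+s_1z_e^1+\ldots+s_dz_e^d,$$
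with $z_e^0$ linear. For $\sigma$-almost every $(\rho,v)$, the holonomy $\rho$ is generic, and $z_e^0(v)\neq0$ unless $z_e^0=0$. Fix such a pair and a large number $M'$. Outside a set of values of $s$ of measure $O(L^{d-1})$, we can renumber the strips so that
$$M'|s_j|\leq|s_{j+1}|\ \text{ for } j<d,\qquad\text{and}\qquad M'|s_d|\leq1.$$
If $M'$ is large enough, then every edge that is not a function of $s_1$ alone has length at least $2M|s_1|$.

The short edges of the first strip have length at most $2|s_1|$, so they are functions of $s_1$ alone. By Lemma~\ref{lem:rankone} there is only one edge with this property, and it is the base of a M\"obius triangle. So the surface is $M$-pinched. We divide by $L^d$ and apply dominated convergence with respect to $\sigma$.
\end{proof}

\subsection{Grafting a crosscap}

Assume that $b=a_i-1>0$. Take a half-strip $[0,w]\times[0,\infty[$ and an infinite sector of angle $2\pi b$. We glue the two infinite sides of the half-strip to the two sides of the sector. The result is a flat annulus $Y(b,w)$, bounded by a geodesic loop of length $w$ with one corner of angle $2\pi b+\pi$.

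As $b$ is not an integer, the holonomy of $Y(b,w)$ is a rotation, whose center is at distance $w/(2|\sin(\pi b)|)$ from the corner. So at distances larger than a constant times $w$, this annulus is isometric to the end of a cone of angle $2\pi b$. It has a reflection symmetry. Up to this symmetry, the isometry is determined by the direction $\psi\in\RR/2\pi b\ZZ$ of the half-strip.

Let $\Sigma=\Sigma'\#\RP$, and let $M_0$ be a large constant. Take $S'\in\Omega_{\Sigma'}(a-\be_i)$, a direction $\psi$ at $x_i$, and two numbers
$$0<w\leq\sys(S')/M_0,\qquad h\geq2w.$$
We replace a disc of radius $O(w)$ around $x_i$ by the corresponding part of $Y(b,w)$. Then we close the boundary with a M\"obius triangle of height $h$. We say that the resulting surface $S\in\Omega_\Sigma(a)$ is obtained by {\em grafting}. Its area is $A(S')+\frac12wh+O(w^2)$.

\begin{lemma}\label{lem:graft}
We have $\sys(S)=w$, and $S$ determines $i$ and $(S',\psi,w,h)$. In these coordinates
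\begin{equation}\label{eq:graft}
\mu_a=\frac1{2\pi}\,\mu_{a-\be_i}\,d\psi\,dw\,dh.
\end{equation}
If $M$ is large, then every $M$-pinched surface is obtained by grafting.
\end{lemma}

\begin{proof}
Let $\gamma$ be the base of the M\"obius triangle. It is the only saddle connection in $Y(b,w)$, and a saddle connection crossing the M\"obius triangle has length at least $h$. So for large $M_0$ the loop $\gamma$ is the unique shortest saddle connection of $S$. The surgery can therefore be undone in only one way.

Let $\rho'$ be the holonomy of $S'$, and measure $\psi$ in the plane of development. The holonomy of $S$ depends only on $(\rho',\psi)$. When this pair is fixed, the edges of $S$ are linear functions of $w$, $h$ and the edges of $S'$. By~\eqref{eq:periods}, the ratio of the two sides of~\eqref{eq:graft} is thus independent of $w$, and we may compute it as $w$ goes to $0$.

Triangulate $S'$, and choose an edge $e$ at $x_i$ making an angle smaller than $\pi/2$ with $\psi$. For small $w$, this edge splits in $S$ into two sides of a thin triangle with base $\gamma$. We obtain the triangulation of Section~\ref{ssec:adding}. The change between the two systems of coordinates is smooth up to $w=0$. At $w=0$ it only changes the origin, and possibly the sign, of $\psi$. So~\eqref{eq:graft} follows from~\eqref{eq:crosscap}.

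Finally, let $S$ be $M$-pinched along a loop $\gamma$ based at $x_i$. The two triangles adjacent to $\gamma$ show that $a_i\geq1-O(1/M)$. So $a_i>1$ if $M$ is large. The only Voronoi edge that comes within distance less than $Mw/2$ of $X$ is the one dual to $\gamma$. Hence the open balls of radius $Mw/2$ around the markings are disjoint, and those around the points $x_j\neq x_i$ are cones.

The ball around $x_i$ is obtained from a cone by cutting along the two copies of the perpendicular bisector of $\gamma$, and gluing them together. On the outer side of $\gamma$, this is the ball of the same radius in $Y(a_i-1,w)$. So we can undo the surgery. We obtain a surface $S'$ with $\sys(S')\geq(M-O(1))w$, and the lemma follows.
\end{proof}

\subsection{Solution of the recursion}

Let $\Sigma_c$ be the connected sum of $c$ projective planes, with $\Sigma_0=S^2$. We set
$$C_c(a)\coloneqq\lim_{\eps\to0}L^{-d}\,V_{\Sigma_c}(a,\eps),$$
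where $d=0$ for the sphere. This limit is known in three cases. It is $\Vol_{S^2}(a)$ if $c=0$. It is $\Vol_{\RP}(a)$ if $c=1$ and $a$ is exceptional. It is $2/\sin^2(\pi a_1)$ if $c=1$ and $n=2$, by Lemma~\ref{lem:base}. In all other cases $N\geq2$ and $d\geq1$.

\begin{proposition}\label{pr:rec}
If $N\geq2$ and $d\geq1$, then the limit $C_c(a)$ exists, and
\begin{equation}\label{eq:rec}
C_c(a)=\frac{2}{Nd}\sum_{i\,:\,a_i>1}(a_i-1)\,C_{c-1}(a-\be_i).
\end{equation}
\end{proposition}

\begin{proof}
We work by induction on $c$. By Lemmas~\ref{lem:typical} and~\ref{lem:graft}, up to $o(L^d)$ the quantity $V_{\Sigma_c}(a,\eps)$ is the measure of the grafted surfaces with $A\leq1$ and $\eps\leq w\leq w_0$, for a small fixed $w_0$.

We integrate~\eqref{eq:graft} over $\psi$, and we replace $h$ by the variable $\tau=1-\frac12wh$. The term $O(w^2)$ in the area, and the condition $h\geq2w$, change the result by $O\big(\int_0^{w_0}w|\log w|^c\,dw\big)=O(1)$. By homogeneity we obtain
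$$V_{\Sigma_c}(a,\eps)=\sum_{\Sigma'}\sum_{a_i>1}2(a_i-1)\int_\eps^{w_0}\frac{dw}w\int_0^1\tau^{N-1}\,V_{\Sigma'}\Big(a-\be_i,\frac{M_0w}{\sqrt\tau}\Big)\,d\tau+o(L^d).$$
Here $\Sigma'$ is either $\Sigma_{c-1}$, or an orientable surface of positive genus. The second case only occurs if $c\geq3$, so that $d\geq2$. It contributes $O(L)$ by Corollary~\ref{cor:orientable}, and is negligible.

For $\Sigma'=\Sigma_{c-1}$, the exponent associated with $a-\be_i$ is $d-1$. By the induction hypothesis and dominated convergence, the inner integral is $\big(C_{c-1}(a-\be_i)/N+o(1)\big)|\log w|^{d-1}$. Integrating over $w$ gives~\eqref{eq:rec}.
\end{proof}

\begin{proof}[End of the proof of Theorems~\ref{th:main} and~\ref{th:exc}]
By Corollaries~\ref{cor:expansion} and~\ref{cor:orientable}, it remains to compute $C_c(a)$ and to check that it is not zero.

Assume first that $n\geq3$. We apply~\eqref{eq:rec} $d$ times. A vector $a-k$ is reached in $d!/\prod k_i!$ ways, each with weight $\prod_i(a_i-1)\cdots(a_i-k_i)$. Therefore
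$$C_c(a)=\frac{2^d\,(N-d)!}{N!}\sum_{\substack{0\leq k_i<a_i\\k_1+\ldots+k_n=d}}\Vol_{\Sigma_{c-d}}(a-k)\prod_{i=1}^n\binom{a_i-1}{k_i}.$$
All the terms are positive, and the sum is not empty because $\sum\lfloor a_i\rfloor\geq d$.

If $a$ is not exceptional, then $d=c$ and $N-d=n-2$. Formula~\eqref{eq:sau} in genus $0$, which holds for real angles by Corollary~\ref{cor:orientable}, turns this expression into $\V_\Sigma(a)/q_\Sigma(a)$. If $a$ is exceptional, the only term is $k=\lfloor a\rfloor$, and we obtain the formula of Theorem~\ref{th:exc}. In this case the sum~\eqref{eq:vsigma} is empty, so Theorem~\ref{th:main} holds as well.

Finally, assume that $n=2$. Then $N=d=c$, and $\lfloor a_1\rfloor+\lfloor a_2\rfloor=c-1$. We apply~\eqref{eq:rec} $c-1$ times, and then Lemma~\ref{lem:base}. This gives
$$C_c(a)=\frac{2^c\,(c-1)!}{(c!)^2\sin^2(\pi a_1)}\binom{a_1-1}{\lfloor a_1\rfloor}\binom{a_2-1}{\lfloor a_2\rfloor}>0,$$
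which is $\V_\Sigma(a)/q_\Sigma(a)$ by~\eqref{eq:qsigma} and~\eqref{eq:vsigma2}.
\end{proof}

\end{document}
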